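\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Orders of abelian varieties over a finite field]{The orders of abelian varieties over a finite field fill the largest possible interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically in $n$ and uniformly in $q$, the largest interval about $q^n$ in which every integer is the order of an $n$-dimensional abelian variety over $\F_q$. It follows that the largest integer which is not the order of any abelian variety over $\F_q$ is $q^{(1/4+o(1))\sqrt q\log q}$.
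\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $n$ over the finite field $\F_q$. By Weil's theorem its order $\#A(\F_q)$ lies between $(\sqrt q-1)^{2n}$ and $(\sqrt q+1)^{2n}$. For elliptic curves over a prime field every integer in this interval occurs, but in general there are gaps, and one would like to know where they begin.

DiPippo and Howe \cite{DH} found an interval about $q^n$, with length of order $q^{n-1/2}$, which has no gaps. Howe and Kedlaya \cite{HK} proved that every positive integer is the order of an abelian variety over $\F_2$. The strongest results so far are the following. We call an integer \emph{$n$-good} if it is the order of an ordinary, geometrically simple, principally polarized abelian variety of dimension $n$ over $\F_q$.

\begin{nonumtheorem}[van Bommel, Costa, Li, Poonen and Smith \cite{BCLPS}]
Let $\tau(x)=x+\sqrt{x^2-1}$.
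\begin{enumerate}
\item Fix $q$ and a compact subset of $\big(\tau(\frac q2-\sqrt q+\frac32),\ \tau(\frac q2+\sqrt q-\frac12)\big)$. For large $n$, every integer $m$ with $m^{1/n}$ in this set is $n$-good.
\item Fix $n\ge3$. As $q\to\infty$, the largest interval consisting of orders of $n$-dimensional abelian varieties over $\F_q$ has endpoints
$$q^n\pm\Big(2n-\sqrt{2n/(n-1)}+o(1)\Big)q^{n-1/2}.$$
\item Every integer $m\ge q^{3\sqrt q\log q}$ is the order of an abelian variety over $\F_q$.
\end{enumerate}
\end{nonumtheorem}

Part (2) is asymptotically sharp. The sharp forms of (1) and (3) have remained open, as has the case in which $n$ and $q$ grow together. In (3) the constant $3$ cannot be replaced by a number less than $1/4$, because in that range consecutive Weil intervals are disjoint. In (1) the natural limits are
$$c_q^-=\liminf_A\ \#A(\F_q)^{1/\dim A},\qquad c_q^+=\limsup_A\ \#A(\F_q)^{1/\dim A},$$
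where $A$ runs over the simple abelian varieties over $\F_q$ up to isogeny. For bounds on these numbers see \cite{AHL}, \cite{K} and \cite{S}.

The numbers $c_q^\pm$ are related to the trace problem. For real $t$ let
$$\kappa(t)=\liminf_\alpha\Big(t-\frac{\operatorname{tr}\alpha}{\deg\alpha}\Big),$$
where $\alpha$ runs over the algebraic integers whose conjugates are all real and less than $t$. This function has period $1$, and $\kappa(0)$ is the Schur--Siegel--Smyth constant. As we will see in Lemma \ref{lem:uniform}, $\kappa$ is continuous and
\begin{equation}\label{eq:ckappa}
c_q^\pm=(\sqrt q\pm1)^2\mp\kappa(2\sqrt q)+o(1)\qquad(q\to\infty).
\end{equation}
The endpoints in (1) have the same form with $2$ in place of $\kappa(2\sqrt q)$, whereas $1.802<\kappa(0)<1.899$. The lower bound here is from \cite{OSS}, and the upper bound was deduced by Smith from the following result.

\begin{nonumtheorem}[Smith \cite{S}]
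Let $\mu$ be a probability measure on a compact interval $\Sigma$ of length greater than $4$. Suppose that $\int\log|G|\,d\mu\ge0$ for every nonzero $G\in\Z[x]$. Then there are distinct irreducible monic integer polynomials with all zeros in $\Sigma$ whose zero distributions converge weakly to $\mu$.
\end{nonumtheorem}

Smith's theorem produces simple abelian varieties of extreme order, but it does not say which integers these orders are. In this paper we show that there are no gaps until the extreme rates are reached, and we locate the first gaps uniformly in $q$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ such that the following holds for all $n\ge n_0$ and all prime powers $q$. Put
$$X_\pm=(c_q^\pm)^n\exp\big(\mp\sqrt{2/q}\,\big),\qquad E=\eps\Big(\frac nq+\frac1{\sqrt q}\Big).$$
\begin{enumerate}
\item[(a)] Every integer in $[X_-e^{E},X_+e^{-E}]$ is $n$-good.
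\item[(b)] The interval $[X_+e^{-E},X_+e^{E}]$ contains a prime which is not the order of any $n$-dimensional abelian variety over $\F_q$. If $q\ge5$, so does $[X_-e^{-E},X_-e^{E}]$.
\end{enumerate}
\end{theorem}

In particular the interval in (1) can be replaced by $(c_q^-,c_q^+)$, and by no larger open interval. Together with (2), the theorem locates the first gaps whenever $n\ge3$ and $n+q\to\infty$. The reason for the restriction in (b) is that for $q\le4$ there is an elliptic curve with only one point, so an order which occurs in one dimension occurs in all higher dimensions.

The uniformity in $q$ also gives the best constant in (3), and a second term.

\begin{theorem}\label{thm:largest}
Let $m(q)$ be the largest integer which is not the order of an abelian variety over $\F_q$. As $q\to\infty$,
$$\frac{\log m(q)}{\log q}=\frac14\sqrt q\,\log q+\Big(\frac{\kappa(2\sqrt q)}8+o(1)\Big)\log q .$$
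The same formula holds if only ordinary, geometrically simple, principally polarized abelian varieties are allowed.
\end{theorem}

For square $q$ the second coefficient is one eighth of the Schur--Siegel--Smyth constant. The proofs use compactness, and we do not obtain an explicit $n_0$.

The idea is to multiply a polynomial $P$ with an extreme value at $q+1$ by a polynomial $T$ which oscillates strongly, and then to correct the value of $PT$ without losing any real zeros. We have no control over the size of $P$ between its zeros, so the correction is measured by its residues relative to $P$. These form a lattice with small covering radius.

Several ingredients come from earlier work. The geometry of numbers is used to construct totally real algebraic integers in \cite{S}, interlacing is used in \cite{MS}, and the use of Chebyshev polynomials goes back to Robinson \cite{R}. In Lemma \ref{lem:central} we replace half of a self-reciprocal polynomial by an analytic function and find sign changes from its argument, as is done in \cite{CFI} and, for Weil polynomials, in \cite{BCLPS}. From \cite{BCLPS} we also take the idea of forcing geometric simplicity and a principal polarization by congruences. The term $\sqrt{2/q}$ comes from the obstruction behind their result (2).

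\section{Weil polynomials with a prescribed value}

Let $q$ be a power of the prime $p$, and put
$$Q=q+1,\qquad I=[-2\sqrt q,2\sqrt q],\qquad \ell_\pm=\log c_q^\pm .$$
For an interval $J$ let $\cP(J)$ be the set of nonconstant monic polynomials in $\Z[x]$ whose zeros are simple and lie in $J$.

The characteristic polynomial of Frobenius of an $n$-dimensional abelian variety $A$ is $x^nF(x+q/x)$, where $F\in\Z[x]$ is monic of degree $n$ with all zeros in $I$, and
$$\#A(\F_q)=F(Q).$$
We use two facts from Honda--Tate theory \cite{T}. First, every $F\in\cP(I)$ with $p\nmid F(0)$ comes from an ordinary abelian variety. Second, if $A$ is simple then $F$ is a power of an irreducible polynomial, and this gives a bijection between the simple isogeny classes and the irreducible members of $\cP(I)$. Thus $\ell_-$ and $\ell_+$ are the lower and upper limits of $\log P(Q)/\deg P$ over the irreducible $P\in\cP(I)$.

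\begin{lemma}\label{lem:lattice}
Let $P\in\cP(\R)$ have zeros $\alpha_1,\dots,\alpha_d$, let $L\ge1$, and let
$$\Lambda=\Big\{\Big(\frac{g(\alpha_i)}{P'(\alpha_i)}\Big)_{1\le i\le d}\ :\ g\in\Z[x],\ \deg g<d\Big\}.$$
Every translate of $L\Lambda$ in $\R^d$ contains a point $(\rho_i)$ whose coordinates have arbitrarily prescribed signs and satisfy $0<|\rho_i|\le 3Ld/2$.
\end{lemma}

\begin{proof}
For $j\ge0$ the sum $\sum_i\alpha_i^j/P'(\alpha_i)$ is an integer, equal to $0$ for $j<d-1$ and to $1$ for $j=d-1$. Hence the lattice dual to $\Lambda$ consists of the vectors $(h(\alpha_i))$ with $h\in\Z[x]$ and $\deg h<d$. The coordinates of a nonzero such vector include all the conjugates of a nonzero algebraic integer, so its length is at least $1$.

By Banaszczyk's transference theorem \cite{B}, the covering radius of a lattice in $\R^d$ times the length of the shortest nonzero dual vector is at most $d/2$. So the translate has a point within $Ld/2$ of $(\pm Ld,\dots,\pm Ld)$, for any choice of signs.
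\end{proof}

\begin{lemma}\label{lem:interlace}
Let $P\in\cP(\R)$ have zeros $\alpha_1,\dots,\alpha_d$. Let $t_0<\dots<t_k$ be different from these, and put $V=\prod_j(x-t_j)$. Let $F$ be a real polynomial of degree $d+k$. Suppose that $F/P$ has the sign $(-1)^{k-j}$ at each $t_j$, and that its residue at each $\alpha_i$ has the sign of $V(\alpha_i)$. Then $F$ has one simple zero strictly between each two consecutive zeros of $PV$, and no other zeros.
\end{lemma}

\begin{proof}
The hypotheses say that $F/(PV)'$ is positive at each of the $d+k+1$ zeros of $PV$. Since $(PV)'$ alternates in sign at these points, so does $F$.
\end{proof}

We say that a real polynomial $T$ of degree $k\ge1$ \emph{oscillates on $J$ with strength $H$} if for some $0<\delta\le1$ there are closed intervals $J_0<\dots<J_k$ in $J$, each of length $\delta$, such that
$$(-1)^{k-j}T(x)\ge H/\delta\qquad(x\in J_j).$$
Given $P$ as above, we can then choose $t_j\in J_j$ at distance at least $\delta/(2d)$ from every $\alpha_i$. With this choice the points in Lemma \ref{lem:lattice} satisfy
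\begin{equation}\label{eq:small}
\Big|\sum_{i=1}^d\frac{\rho_i}{t_j-\alpha_i}\Big|\le\frac{3Ld^3}{\delta}\qquad(0\le j\le k).
\end{equation}

To make our polynomials irreducible we use a small prime. Let $p_1=2$ if $p$ is odd and $p_1=3$ if $p=2$. Given integers $m$ and $n\ge3$, call $G\in\F_{p_1}[x]$ \emph{suitable} if $G=(x-Q+m)G_1$, where $G_1$ is monic and irreducible of degree $n-1$ and $G_1(Q)=1$. Note that $G(Q)=m$. Hayes \cite{Ha} proved that over a fixed finite field there are monic irreducible polynomials of every large degree which lie in a given invertible residue class and have a fixed number of prescribed top coefficients. So if $n$ is large in terms of $k$, then a suitable $G$ exists, and the $k$ coefficients after its leading one can be prescribed.

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $P\in\cP(I)$ have degree $d\ge4$, let $T\in\Z[x]$ be monic of degree $k\ge 1$, and put $n=d+k$. Suppose that $T$ oscillates on $I$ with strength $H\ge q^{30}n^3$. Let $m$ be an integer with
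$$\Big|\frac m{P(Q)}-T(Q)\Big|\le\frac H2,$$
and suppose that $\deg(G-PT)\le d$ in $\F_{p_1}[x]$ for some suitable $G$. Then $m$ is $n$-good.
\end{lemma}

\begin{proof}
Put $s=m-P(Q)T(Q)$ and consider the polynomials
$$F=PT+s+(x-Q)g,\qquad g\in\Z[x],\quad\deg g<d .$$
They are monic of degree $n$ and satisfy $F(Q)=m$.

Let $p_2$ be a prime factor of $4q(q^2-1)^2-1$. Then $p_2<4q^5$, $p_2\nmid 6q(q^2-1)$, and there is an integer $b$ with $b^2\equiv4q\pmod{p_2^2}$. Let $p_3\ne p_2$ be a prime between $2Q$ and $8Q$. The primes $p,p_1,p_2,p_3$ are distinct. We impose four conditions.
\begin{enumerate}
\item[(i)] $p\nmid F(0)$. This holds for $g\equiv0$ or for $g\equiv1\pmod p$.
\item[(ii)] $F\equiv G\pmod{p_1}$. This is possible since $G-PT-s$ has degree at most $d$ and vanishes at $Q$, modulo $p_1$.
\item[(iii)] $F=x(x-b-p_2)$ in the ring $\Z[x]/(p_2^2,\,x^2(x^2-4q))$. This is possible since $d\ge4$ and $x-Q$ is a unit in this ring, because $Q^2(Q^2-4q)=(q^2-1)^2$.
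\item[(iv)] $p_3\nmid F(a)$ for every integer $a\in I$. Take $g$ constant modulo $p_3$. Since $0<Q-a<p_3$, each $a$ excludes one constant, and there are fewer than $p_3$ values of $a$.
\end{enumerate}
So (i)--(iv) hold for all $g$ in some residue class modulo $L=pp_1p_2^2p_3$. We have $L<384Qq^{11}$, and hence $12QL<q^{30}$.

Expanding $(F-PT)/((x-Q)P)$ in partial fractions gives
$$\frac FP=T+\frac s{P(Q)}+(x-Q)\sum_{i=1}^d\frac{\rho_i}{x-\alpha_i},\qquad
\rho_i=\frac{g(\alpha_i)}{P'(\alpha_i)}+\frac{s}{(\alpha_i-Q)P'(\alpha_i)} .$$
As $g$ runs over its residue class, $(\rho_i)$ runs over a translate of $L\Lambda$. Take $t_j$ as in \eqref{eq:small}, and choose $g$ by Lemma \ref{lem:lattice} so that $(\alpha_i-Q)\rho_i$ has the sign of $V(\alpha_i)$ for each $i$. At each $t_j$ we have
$$\Big|\frac FP-T\Big|\le\frac H2+\frac{6QLd^3}\delta<\frac H\delta .$$
By Lemma \ref{lem:interlace} the zeros of $F$ are simple and lie in the interior of $I$. By (i), $F$ comes from an ordinary abelian variety $A$ of dimension $n$ and order $m$.

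By (iv) $F$ has no linear factor over $\Q$. So by (ii) it is irreducible, and its Galois group contains an $(n-1)$-cycle and is doubly transitive. Let $\alpha=\pi+q/\pi$ be a zero of $F$. It follows that the only proper subfield of $\cK^+=\Q(\alpha)$ is $\Q$. The field $\cK=\Q(\pi)=\cK^+(\sqrt{\alpha^2-4q})$ is a CM field of degree $2n$, so $A$ is simple.

By (iii) the norm of $\alpha^2-4q$ is congruent to $-8qbp_2$ modulo $p_2^2$. Hence $\alpha^2-4q$ has valuation $1$ at some prime $\mathfrak p$ of $\cK^+$ above $p_2$, and $\mathfrak p$ ramifies in $\cK$. Howe \cite[Theorem 1.1]{Ho} proved that a simple isogeny class contains a principally polarized variety if $\cK/\cK^+$ is ramified at a finite prime. So we may take $A$ to be principally polarized.

To see that $A$ is geometrically simple it suffices to show that $\Q(\pi^r)=\cK$ for all $r\ge1$. By (i), exactly one of $\pi$ and $\bar\pi$ is a unit at any given prime above $p$, so $\pi^r$ is not real. The real subfield of $\Q(\pi^r)$ is $\cK^+$ or $\Q$, and we must exclude the second case. In that case $\alpha^2-4q=c\beta^2$ with $c\in\Q$ and $\beta\in\cK^+$. By (iii), $0$ is a simple zero of $F$ modulo $p_2$. This gives an embedding $\cK^+\to\Q_{p_2}$ under which $\alpha^2-4q$ is a unit. So $c$ has even valuation at $p_2$, and then $\alpha^2-4q$ has even valuation at $\mathfrak p$, a contradiction.
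\end{proof}

We now need oscillating polynomials whose value at $Q$ is prescribed. We give two constructions. The first works in every large degree.

\begin{lemma}\label{lem:central}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, and let $M>0$ satisfy $|\log M-k\log q|\le k/(50\sqrt q)$. Then every monic polynomial of degree $k$ over $\F_{p_1}$ has a monic lift $T\in\Z[x]$ which oscillates on $I$ with some strength $H\ge q^{k/4}$ and satisfies $|T(Q)-M|\le H/2$.
\end{lemma}

\begin{proof}
For $l\ge1$ define the monic polynomial $U_l\in\Z[x]$ by $U_l(w^{-1}+qw)=w^{-l}+(qw)^l$. We look for
$$T=\sum_{j=0}^{k-1}a_jU_{k-j}+a_k,\qquad a_0=1,$$
where $a_1,\dots,a_k$ are integers in prescribed classes modulo $p_1$. Put $u=q\log(M/q^k)$, and define $a_j$ for all $j\ge 0$ by
$$h(w)=\sum_{j\ge0}a_jw^j=e^{f(w)},\qquad f(w)=uw+(1-qw)\sum_{j=1}^k\beta_jw^j .$$
For $1\le j\le k$, the difference $a_j-\beta_j$ depends only on $u,\beta_1,\dots,\beta_{j-1}$. So we can choose real $\beta_j$ with $|\beta_j|\le3/2$, one at a time, to make $a_1,\dots,a_k$ integers in the required classes. In any case $h(1/q)=M/q^k$.

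Let $r=5/(4\sqrt q)<0.89$. For $|w|\le r$ and large $k$,
$$|f(w)|\le\frac k{40}+\frac32\cdot\frac{r+qr^2}{1-r}\le\frac k{40}+34\le\frac k{20}.$$
Hence $|a_j|\le e^{k/20}r^{-j}$. Since $e^{1/20}\cdot\frac45<e^{-1/6}$ and $U_l(Q)=q^l+1$, we get
\begin{equation}\label{eq:value}
|T(Q)-M|=\Big|\sum_{j<k}a_j-\sum_{j>k}a_jq^{k-j}\Big|\le(k+2)q^{k/2}e^{-k/6}.
\end{equation}
In the same way, for $w=q^{-1/2}e^{-i\theta}$ and $\psi(\theta)=k\theta+\operatorname{Im}f(w)$,
$$\big|T(2\sqrt q\cos\theta)-2q^{k/2}|h(w)|\cos\psi(\theta)\big|\le2\sum_{j\ge k}|a_j|q^{(k-j)/2}\le10q^{k/2}e^{-k/6}.$$
Here $|h(w)|\ge e^{-k/20}$, $\psi(0)=0$ and $\psi(\pi)=k\pi$. By Cauchy's estimate, $|\psi'(\theta)-k|\le|wf'(w)|\le k/5$.

It follows that for $0\le j\le k$ the set of $\theta\in[0,\pi]$ with $|\psi(\theta)-j\pi|\le\pi/3$ is an interval of length at least $\pi/(4k)$. Its image under $x=2\sqrt q\cos\theta$ has length at least $\delta=1/(2k^2)$, and on this image $(-1)^jT\ge\frac12q^{k/2}e^{-k/20}$. So $T$ oscillates with strength $H=q^{k/2}e^{-k/20}/(4k^2)$. For large $k$ this exceeds both $q^{k/4}$ and twice the right side of \eqref{eq:value}.
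\end{proof}

The second construction is for fixed degree and large $q$. It reaches the full range in part (2) of the theorem of \cite{BCLPS}. Put $\lambda_k=\sqrt{2k/(k-1)}$.

\begin{lemma}\label{lem:edge}
Fix $k\ge3$ and $0<\eta\le1$, and let $q$ be sufficiently large. If $M$ is an integer with
$$|\log M-k\log q|\le(2k-\lambda_k-\eta)/\sqrt q,$$
then $M=T(Q)$ for a monic $T\in\Z[x]$ of degree $k$ which oscillates on $I$ with strength $q^{k/4}$.
\end{lemma}

\begin{proof}
Let $r=q^{2/5}$. Let $\sigma=1$ if $M\le q^k$ and $\sigma=-1$ otherwise. For real $t$ and $v\ge0$, let $x_1,\dots,x_k$ be the numbers with sum $t$ such that $x_2-x_1=\sigma(r+v)$ and $x_{i+1}-x_i=\sigma r$ for $i\ge2$. Thus
$$x_1=\frac{t-\sigma(k-1)v}k+O(r),\qquad x_i=\frac{t+\sigma v}k+O(r)\quad(i\ge2).$$
For $t,v=O(\sqrt q)$, expanding about the mean $t/k$ gives
$$\Phi(t,v):=\sum_{i=1}^k\log(Q-x_i)=k\log\Big(Q-\frac tk\Big)-\frac{v^2}{\lambda_k^2q^2}+o(1/q).$$
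Let $t$ be the greatest integer with $\Phi(t,0)\ge\log M$. Then $t=q\log(q^k/M)+O(1)$ and $\Phi(t,0)\le\log M+(1+o(1))/q$. By continuity there is a $v$ between $0$ and $(\lambda_k+\eta/2)\sqrt q$ with $\Phi(t,v)=\log M$. Since $-O(1)\le\sigma t\le(2k-\lambda_k-\eta)\sqrt q+O(1)$, we have
$$-\big(\sqrt2+\tfrac12\big)\sqrt q-O(r)\le\sigma x_i\le\Big(2-\frac\eta{2k}\Big)\sqrt q+O(r).$$
So the $x_i$ divide $I$ into $k+1$ intervals of length at least $r$.

Let $N_l=\prod_{i\le l}(x-x_i)$, so that $N_k(Q)=M$. The polynomial $(N_k-M)/(x-Q)$ begins with $x^{k-1}+(Q-t)x^{k-2}$. We can therefore make it integral by adding $\sum_{l=0}^{k-3}e_lN_l$ with $|e_l|\le1/2$. Then
$$T=N_k+(x-Q)\sum_{l=0}^{k-3}e_lN_l$$
lies in $\Z[x]$, and $T(Q)=M$. At points of $I$ whose distance from every $x_i$ is at least $r/3$, we have $|N_k|\ge(r/3)^k$ and $T/N_k=1+O(q/r^3)=1+o(1)$. So $T$ oscillates with $\delta=1$ and strength $\frac12(r/3)^k\ge q^{k/4}$.
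\end{proof}

\section{Polynomials with extreme values}

Next we construct the polynomials $P$ to which Lemma \ref{lem:key} will be applied. For a function $\varphi$ we write $\varphi[P]$ for the sum of its values at the zeros of $P$.

\begin{lemma}\label{lem:blocks}
There is an absolute constant $C$ with the following property. Let $J$ be an interval containing $J'=[a-2\sqrt2,a+2\sqrt2]$ for some integer $a$. Let $\varphi$ be nonnegative and monotone on $J$, and let $P\in\cP(J)$ have degree $d$. Put
$$B=\varphi[P]+C\log(2d)\max_{J'}\varphi .$$
Then there are an integer $D$ with $d\le D\le d+C\log 2d$ and polynomials $P_i\in\cP(J)$, $i\ge1$, with $\deg P_i=iD$ and $\varphi[P_i]\le iB$. Moreover $\gamma d\le B$, where $\gamma$ is the lower limit of $\varphi[R]/\deg R$ over irreducible $R\in\cP(J)$ as $\deg R\to\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:central} with $q=2$ and $M=2^k$, and translate by $a$. This gives a monic $T\in\Z[x]$ of degree $k$, with $k+1\le C\log2d$, which oscillates on $J'$ with strength $6d^3$. Take $t_j\in J'$ as in \eqref{eq:small}. By Lemma \ref{lem:lattice} with $L=1$ there is a $g\in\Z[x]$ such that $g/P=\sum\rho_i/(x-\alpha_i)$, where $\rho_i$ has the sign of $V(\alpha_i)$ and \eqref{eq:small} holds. Let $S=PT+g$ and $D=d+k$.

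Since $2+3d^3/\delta<6d^3/\delta$, Lemma \ref{lem:interlace} applies to $S-yP$ for every $y\in[-2,2]$. So the zeros of $S-yP$ interlace those of $PV$, and therefore $\varphi[S-yP]\le\varphi[PV]\le B$. Different values of $y$ give coprime polynomials, because $S$ and $P$ have no common zero. The numbers $y_l=2\cos\frac{(2l-1)\pi}{2i}$, $1\le l\le i$, are the zeros of a monic integer polynomial of degree $i$. Hence
$$P_i=\prod_{l=1}^i(S-y_lP)$$
has the required properties.

The $P_i$ are squarefree, and their zeros lie in a fixed bounded interval. So for each $N$, the irreducible factors of $P_i$ of degree at most $N$ have total degree bounded independently of $i$. Letting $i\to\infty$ and then $N\to\infty$ gives $\gamma\le B/D\le B/d$.
\end{proof}

We use this in two ways. First take $J=(-\infty,t)$ and $\varphi(x)=t-x$, with $J'\subset(t-7,t)$. We find that
\begin{equation}\label{eq:trace}
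\kappa(t)\,d\le\sum_{i=1}^d(t-\alpha_i)+7C\log2d
\end{equation}
for every $P\in\cP(J)$ with zeros $\alpha_1,\dots,\alpha_d$. In particular $\kappa$ is bounded.

Next take $J=I$ and let $\varphi$ be one of the functions
$$\varphi_\pm(x)=\pm\log\frac{(\sqrt q\pm1)^2}{Q-x}.$$
The corresponding value of $\gamma$ is $\gamma_\pm=\pm\big(\log(\sqrt q\pm1)^2-\ell_\pm\big)$. We can choose $J'\subset I$ so that all its points are within $7$ of the endpoint at which $\varphi_\pm$ vanishes, and then $\max_{J'}\varphi_\pm=O(1/q)$. So there is an absolute constant $C_1$ such that every $P\in\cP(I)$ of degree $d$ satisfies
\begin{equation}\label{eq:range}
d\ell_--\frac{C_1\log2d}q\le\log P(Q)\le d\ell_++\frac{C_1\log2d}q .
\end{equation}
Taking $P=U_d$ and letting $d\to\infty$ shows that $\ell_-\le\log q\le\ell_+$. With the Weil bounds this gives
\begin{equation}\label{eq:delta}
0\le\pm(\ell_\pm-\log q)\le4/\sqrt q .
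\end{equation}

To obtain results which are uniform in $q$ we need a semicontinuity property of $\kappa$. This is the only place where Smith's theorem is used. A similar truncation of measures appears in \cite[\S2]{OSS}.

\begin{lemma}\label{lem:smith}
Let $t_j\to t$ and $Y_j\to\infty$. Let $R_j\in\cP((-\infty,t_j))$ be irreducible of degree $n_j\to\infty$, and suppose that $\sum_\alpha(t_j-\alpha)=O(n_j)$, where $\alpha$ runs over the zeros of $R_j$. Then
$$\liminf_{j\to\infty}\frac1{n_j}\sum_{t_j-\alpha\le Y_j}(t_j-\alpha)\ge\kappa(t).$$
\end{lemma}

\begin{proof}
The zero distributions $\mu_j$ have bounded first moments. Passing to a subsequence, we may assume that the lower limit is a limit, and that $\mu_j$ converges weakly to a probability measure $\mu$ on $(-\infty,t]$. The limit is at least $\int(t-x)\,d\mu$, so it suffices to show that this integral is at least $\kappa(t)$.

Let $G\in\Z[x]$ be nonzero. For large $j$ the resultant of $R_j$ and $G$ is a nonzero integer, so $\int\log|G|\,d\mu_j\ge0$. As $\log|G|$ is upper semicontinuous and is $o(|x|)$ at infinity, it follows that $\int\log|G|\,d\mu\ge0$.

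The interval $[t-8,t]$ has capacity $2$. Let $\nu$ be its equilibrium measure, $\Gamma$ its Green function with pole at infinity, and $\omega_x$ its harmonic measure seen from $x<t-8$. Then
$$\int\log|G|\,d\nu\ge(\deg G)\log2,\qquad \int\log|G|\,d\omega_x\ge\log|G(x)|-(\deg G)\Gamma(x).$$
The second inequality holds because $\log|G|-(\deg G)\Gamma$ is subharmonic off the interval, including at infinity. For $Y>8$ put
$$\eta=\frac1{\log2}\int_{x<t-Y}\Gamma\,d\mu,\qquad
\mu'=\frac1{1+\eta}\Big(\mu|_{[t-Y,t]}+\int_{x<t-Y}\omega_x\,d\mu(x)+\eta\nu\Big).$$
Then $\mu'$ is a probability measure on $[t-Y,t]$, and $\int\log|G|\,d\mu'\ge0$ for all $G$. At most one of the polynomials given by Smith's theorem vanishes at $t$, so
$$\kappa(t)\le\int(t-x)\,d\mu'\le\int(t-x)\,d\mu+8\eta .$$
Finally $\eta\to0$ as $Y\to\infty$.
\end{proof}

\begin{lemma}\label{lem:uniform}
The function $\kappa$ is continuous, and $q\gamma_\pm=\kappa(2\sqrt q)+o(1)$ as $q\to\infty$. In particular \eqref{eq:ckappa} holds. Moreover, for every $\eps>0$ there is a $D_0$ with the following property. For every $q$ and each sign, there are an integer $D$ with $4\le D\le D_0$ and polynomials $P_i\in\cP(I)$ of degree $iD$ such that
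\begin{equation}\label{eq:blocks}
|\log P_i(Q)-iD\ell_\pm|\le\eps\,iD/q\qquad(i\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:smith} shows that $\kappa$ is lower semicontinuous. Fix $\eta>0$, and choose $d_1\ge4$ so that $\log2d\le\eta d$ for $d\ge d_1$. Given $t_0$, choose $R\in\cP((-\infty,t_0))$ of degree at least $d_1$ for which the mean of $t_0-\alpha$ over the zeros is at most $\kappa(t_0)+\eta$. For $t$ near $t_0$ these zeros are less than $t$, and \eqref{eq:trace} gives $\kappa(t)\le\kappa(t_0)+O(\eta)$. So $\kappa$ is continuous.

By continuity, for $t$ near $t_0$ the mean of $t-\alpha$ is at most $\kappa(t)+3\eta$. Since $\R/\Z$ is compact, the integer translates of finitely many $R$ serve in this way for all $t$. Take $t=2\sqrt q$ with $q$ large. The corresponding translate lies in $\cP(I)$, as does its reflection under $x\mapsto-x$. On $I$ we have
\begin{equation}\label{eq:linear}
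q\varphi_\pm(x)=\big(1+O(q^{-1/2})\big)(2\sqrt q\pm x).
\end{equation}
So for each sign we obtain $P\in\cP(I)$, of degree $d\ge d_1$ bounded in terms of $\eta$, with $q\varphi_\pm[P]\le(\kappa(2\sqrt q)+4\eta)d$. By \eqref{eq:range}, $q\gamma_\pm\le\kappa(2\sqrt q)+O(\eta)$. On the other hand, \eqref{eq:linear} and the definition of $\kappa$ give $q\gamma_\pm\ge\kappa(2\sqrt q)-o(1)$. This proves the formula for $\gamma_\pm$, and it shows that
$$\varphi_\pm[P]\le\big(\gamma_\pm+O(\eta/q)\big)d$$
for all large $q$. For each of the finitely many other $q$, a polynomial of degree $d\ge d_1$ with this property exists by the definition of $\gamma_\pm$. Now Lemma \ref{lem:blocks} gives $D$, bounded in terms of $\eta$, and $P_i$ with $\varphi_\pm[P_i]\le(\gamma_\pm+O(\eta/q))iD$. The matching lower bound is \eqref{eq:range}. Taking $\eta$ to be a small multiple of $\eps$ gives \eqref{eq:blocks}.
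\end{proof}

\section{Orders of abelian varieties}

We first prove Theorem \ref{thm:main}(a) with a larger constant in place of $\sqrt2$.

\begin{lemma}\label{lem:bulk}
For $0<\eps<1$ there are $K$ and $n_0$ such that, for all $n\ge n_0$ and all $q$, every integer $m$ with
\begin{equation}\label{eq:bulk}
n\ell_-+\frac{\eps n}q+\frac K{\sqrt q}\le\log m\le n\ell_+-\frac{\eps n}q-\frac K{\sqrt q}
\end{equation}
is $n$-good.
\end{lemma}

\begin{proof}
Let $\eta=\eps/250$, and choose the sign so that $\pm(\log m-n\log q)\ge0$. Take $D_0$, $D$ and $P_i$ from Lemma \ref{lem:uniform} for this sign, with $\eta$ in place of $\eps$. Put
$$K=4(k_0+200D_0+132),\qquad k_1=\frac{62\eta n}{\sqrt q}+\frac K4,\qquad\Delta=|\ell_\pm-\log q|.$$
For large $n$ we have $n-k_1\ge D_0$. By \eqref{eq:bulk} and \eqref{eq:delta},
$$|\log m-n\log q|\le n\Delta-4k_1/\sqrt q\le(n-k_1)\Delta .$$
So $\log m=n\log q\pm d'\Delta$ for some real $d'\in[0,n-k_1]$. Choose $d=iD$ with $i\ge1$, $d\le n-k_1$ and $|d-d'|\le D$. Let $P=P_i$, $k=n-d\ge k_1$ and $M=m/P(Q)$. By \eqref{eq:blocks},
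$$|\log M-k\log q|\le\frac{4D_0}{\sqrt q}+\frac{\eta n}q\le\frac k{50\sqrt q}.$$
Take a suitable $G$, and apply Lemma \ref{lem:central} to the quotient of $G$ on division by $P$ in $\F_{p_1}[x]$. This gives a polynomial $T$ which satisfies the hypotheses of Lemma \ref{lem:key}, provided that $q^{k/4}\ge q^{30}n^3$.

To check this, note that $\log n/\log q\le1$ if $n\le q$. If $n>q$ and $n$ is large, then $\log n/\log q\le2\log n\le\eta\sqrt n\le\eta n/\sqrt q$. In both cases $k\ge k_1\ge120+12\log n/\log q$, as required.
\end{proof}

We can now prove the two theorems. In Theorem \ref{thm:main} we may assume that $\eps$ is small, and it suffices to prove each part with $E$ replaced by an absolute constant times $E$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $X_-e^{3E}\le m\le X_+e^{-3E}$, and take $K$ from Lemma \ref{lem:bulk}. If $n\ge K\sqrt q/\eps$ then \eqref{eq:bulk} holds and we are done. So suppose that $n<K\sqrt q/\eps$. Then $q$ is large when $n$ is, and $n\le q$. We may assume that \eqref{eq:bulk} fails. Then for one of the signs, the number $u=\pm(n\ell_\pm-\log m)$ satisfies
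$$\sqrt{2/q}+3E\le u\le2K/\sqrt q .$$

Take $D\le D_0$ and $P_i$ from Lemma \ref{lem:uniform} for this sign. Fix an integer $k_2\ge2K+132$ with $\lambda_{k_2}\le\sqrt2+\eps$. Write $n=iD+k$ with $k_2\le k<k_2+D$, so that $k$ is bounded in terms of $\eps$. Let $P=P_i$, and let $M$ be an integer nearest to $m/P(Q)$. By Lemma \ref{lem:uniform} we have $\ell_\pm=\log q\pm2/\sqrt q+O(1/q)$. So \eqref{eq:blocks} gives
$$\Big|\pm(\log M-k\log q)-\frac{2k}{\sqrt q}+u\Big|\le\frac{\eps n}q+O(k/q).$$
For large $q$ it follows that
$$0\le\pm(\log M-k\log q)\le(2k-\lambda_k-\eps)/\sqrt q .$$
Lemma \ref{lem:edge} gives $T$ with $T(Q)=M$ and strength $q^{k/4}\ge q^{30}n^3$. Since $k$ is bounded and $n$ is large, there is a suitable $G$ whose top $k$ coefficients agree with those of $PT$. By Lemma \ref{lem:key}, $m$ is $n$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that an $n$-dimensional abelian variety has prime order $m=F(Q)$. Then one irreducible factor of $F$ takes the value $m$ at $Q$, and the others take the value $1$. If $q\ge5$ then $Q-x>1$ on $I$, so $F$ is irreducible. By \eqref{eq:range},
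\begin{equation}\label{eq:prime}
\log m\le n\ell_++\frac{C_1\log2n}q,\quad\text{and}\quad\log m\ge n\ell_--\frac{C_1\log2n}q\ \text{ if }q\ge5 .
\end{equation}

We will choose primes $m$ with $\log m$ in certain intervals of length at least $\eps/(6q)$. These intervals lie above $\frac n5\log q$, because $\ell_+\ge\log q$, and $\ell_-\ge\frac14\log q$ for $q\ge5$. Such primes exist for large $n$, since $[X,X+X^{2/3}]$ contains a prime for all large $X$ \cite{I}.

If $n\ge\sqrt q/\eps$, choose a prime $m$ with $\eps n/q\le\pm(\log m-n\ell_\pm)\le2\eps n/q$. Then $|\log(m/X_\pm)|\le4E$, and for large $n$ \eqref{eq:prime} shows that $m$ is not an order in dimension $n$.

Now let $n<\sqrt q/\eps$, so that $q\to\infty$ with $n$. Write $\kappa=\kappa(2\sqrt q)$ and $Z=(\sqrt q\pm1)^2$. Choose $Y_0\in2n\sqrt q+\Z$ within $1$ of
$$(\kappa-\eps)n+(\sqrt2-5\eps)\sqrt q,$$
and choose a prime $m$ with
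\begin{equation}\label{eq:window}
\pm Y_0-\eps\le Z\log(Z^n/m)\le\pm Y_0-\eps/2 .
\end{equation}
Since $\log X_\pm=n\log Z\mp(n\gamma_\pm+\sqrt{2/q})$, Lemma \ref{lem:uniform} shows that $\log(m/X_\pm)=O(E)$.

Suppose that $m$ is an order in dimension $n$. Then $m=F(Q)$ for an irreducible $F\in\cP(I)$ with zeros $\alpha_1,\dots,\alpha_n$. Put
$$y_i=2\sqrt q\pm\alpha_i\in(0,4\sqrt q),\qquad Y=\sum y_i,\qquad W=\sum y_i^2 .$$
Then $Y\in2n\sqrt q+\Z$ and $Q-\alpha_i=Z\mp y_i$, so
$$Z\log(Z^n/m)=\pm Y+(1+o(1))\frac W{2q}.$$
By \eqref{eq:window}, the integer $\pm(Y_0-Y)$ exceeds the last term by an amount between $\eps/2$ and $\eps$. It is therefore at least $1$, and
$$W\ge(2-2\eps-o(1))q .$$
Also $W\le4\sqrt q\,Y$, so $|Y-Y_0|\le1+O(Y/\sqrt q)$. Hence $Y=O(\sqrt q/\eps)$ and $Y=Y_0+O(1/\eps)$.

We now estimate $Y$ from below. The $y_i\le q^{1/4}$ contribute at most $q^{1/4}Y=o(q)$ to $W$, so
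$$\sum_{y_i>q^{1/4}}y_i\ge\Big(\sum_{y_i>q^{1/4}}y_i^2\Big)^{1/2}\ge(\sqrt2-3\eps)\sqrt q .$$
We claim that for large $n$ the remaining terms satisfy
$$\sum_{y_i\le q^{1/4}}y_i\ge(\kappa-\eps)n-\eps\sqrt q .$$
This is trivial if $\kappa n\le\eps\sqrt q$. Otherwise $Y=O(n/\eps^2)$. If there were counterexamples with $n\to\infty$, we could pass to a subsequence along which the fractional part of $2\sqrt q$ converges. After an integer translation of $F$ or of its reflection, this would contradict Lemma \ref{lem:smith} and the continuity of $\kappa$.

Adding the two estimates gives $Y\ge Y_0+\eps\sqrt q-1$. For large $q$ this contradicts $Y=Y_0+O(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Write $\kappa=\kappa(2\sqrt q)$. By Lemma \ref{lem:uniform} and \eqref{eq:delta},
$$\ell_+-\ell_-=\frac4{\sqrt q}-\frac{2\kappa+o(1)}q,\qquad\ell_-=\log q+O(q^{-1/2}).$$
Fix $\eps$ and $K$ as in Lemma \ref{lem:bulk}, and let $q$ be large. The intervals \eqref{eq:bulk} for $n$ and $n+1$ overlap as soon as $n\ge N_1$, where
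$$N_1=\frac{\ell_-+\eps/q+2K/\sqrt q}{\ell_+-\ell_--2\eps/q}=\frac14\sqrt q\log q+\Big(\frac\kappa8+O(\eps)\Big)\log q .$$
So every integer $m\ge q^{N_1+2}$ is $n$-good for some $n$. Since $\eps$ is arbitrary, this gives the upper bound in both statements.

For the lower bound let
$$N=\Big\lfloor\frac{\ell_--3/\sqrt q}{\ell_+-\ell_-}\Big\rfloor=\frac14\sqrt q\log q+\Big(\frac\kappa8+o(1)\Big)\log q,$$
so that $(N+1)\ell_-\ge N\ell_++3/\sqrt q$. Choose a prime $m$ with $\log m-N\ell_+$ between $1/\sqrt q$ and $2/\sqrt q$. For large $q$ both bounds in \eqref{eq:prime} increase with $n$, and $C_1\log(2N+2)/q<1/\sqrt q$. So $m$ violates the first bound for all $n\le N$ and the second for all $n\ge N+1$. Thus $m$ is not the order of any abelian variety over $\F_q$, and $m(q)\ge m>q^N$.
\end{proof}

\end{document}
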